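\documentclass[10pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\flu}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}

\begin{document}

\title[Self-Interacting Jump Processes]{Self-Interacting Jump Processes: \\ A Direct Proof of the Large Deviation Principle}
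\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{X_t\}_{t\ge0}$ be a jump process on a finite set whose rates at time $t$ are a continuous function of its own occupation measure $L_t$. Using stochastic control, Budhiraja and Coghi proved a large deviation principle for $L_t$ jointly with the empirical flux $R_t$. We give a short proof of their theorem. Its only probabilistic inputs are the formula for the density of a jump path and the ergodic theorem for finite Markov chains. One duality formula yields both the upper bound and the compactness of level sets, and the lower bound comes from a comparison with a Markov chain whose rates are deterministic and piecewise constant in time. The argument also gives a sample path large deviation principle and needs weaker hypotheses: the rates may be Lipschitz instead of affine, and no positive fixed point is required.
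\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a process $\{X_t\}_{t\ge0}$ on $S=\{1,\ldots,d\}$ which at time $t$ jumps from $x$ to $y$ at rate $Q_{xy}(L_t)$. Here $L_t\doteq t^{-1}\int_0^t\delta_{X_s}\,ds$, and $Q$ assigns a rate matrix to each probability measure on $S$. Since the rates remember the whole past, the process is in general not Markov. The quantities of interest are $L_t$ and the \emph{empirical flux} $R_t$, whose entry $R_t^{xy}$ is the number of jumps from $x$ to $y$ up to time $t$, divided by $t$.

When $Q\equiv Q^0$ is constant and irreducible, the large deviation principle (LDP) for $(L_t,R_t)$, known as a Level $2.5$ LDP, belongs to the Donsker--Varadhan theory \cite{DV,BFG}. Its rate function at $(\gamma,\flu)$ is
\begin{equation}\label{eq:DV}
\sum_{x\ne y}\Phi(\flu^{xy},\gamma_xQ^0_{xy}),\qquad \Phi(a,b)\doteq a\log\frac ab-a+b,
\end{equation}
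if the flux into each state equals the flux out of it, and is infinite otherwise. Budhiraja and Coghi \cite[Theorem 3.4]{BC} extended this LDP to the self-interacting case. Their rate function is the least discounted integral of costs of the form \eqref{eq:DV} along a history with a prescribed average; see \eqref{eq:I}. Our purpose is to give a short and self-contained proof of their theorem.

Some background is in order. Discounted rate functions of this kind were obtained for chains in discrete time in \cite{BW,BWZ}, by the control method that \cite{BC} carries over to continuous time. Earlier, Franchini \cite{Fr} derived a sample path LDP for two-color urns from Mogulskii's theorem by a change of measure. The work closest to ours in method is that of Coghi and Garrahan \cite{CG} (see also \cite{CBG}). They obtain the Level $2.5$ rate function, for interactions that may also involve the flux, by tilting to a time inhomogeneous Markov chain and averaging over blocks of time. Their derivation is presented as a formal one, and it takes the rates to be $C^1$ and uniformly positive. As far as we know, the argument in \cite{BC} has so far been the only complete proof of the theorem.

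As to hypotheses, the upper bound and the compactness of level sets need only the continuity of $Q$, as in \cite{BC}. For the lower bound we use Assumption \ref{assu}, which follows from the conditions of \cite{BC} and, like them, allows rates to vanish on the boundary of the simplex. It does not require $Q$ to be affine, nor the equation $\pi Q(\pi)=0$ to have a positive solution.

We next describe the proof. The argument in \cite{BC} starts from a variational representation for Poisson random measures and passes to reversed logarithmic time. Its upper bound characterizes weak limits of relaxed controls. Its lower bound builds a feedback control in three stages, each with a stopping time, and estimates the cost on every event where a stage fails. Level sets are treated by a further weak convergence argument. Here none of these steps is needed. We rescale time linearly and record occupation times and jumps as measures on $[0,1]$. The rates along the path are then continuous functions of this record, and three observations give the theorem.
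\begin{enumerate}
\item The cost of a record is the supremum of a family of continuous functionals which, up to a bounded telescoping term, are normalized log-likelihood ratios. The upper bound and the compactness of level sets both follow at once.
\item A piecewise constant record is the typical behavior of a Markov chain with piecewise constant rates. The normalized log-likelihood ratio of this chain with respect to $X$, with small rates truncated, is continuous at that record, and its value there is the cost.
\item With probability bounded away from zero, the truncation has no effect on the path of this chain. This suffices for a lower bound on the exponential scale, so nothing has to be estimated on the complementary event.
\end{enumerate}

The general scheme, with exponential martingales for one bound and tilting for the other, is classical; see \cite{KOV}, and \cite{BFG} for empirical fluxes. Time resolved empirical measures and fluxes appear in \cite{BCFG}, the linear time scale in \cite{Fr}, and the inhomogeneous comparison chain in \cite{CG}. From \cite{BC} we borrow two ideas, namely mixing with a nondegenerate constant path and comparing two forms of the rate function by Jensen's inequality, but we use none of its results. What we add is the observation that the classical scheme proves the whole theorem, together with the handling of vanishing rates in Lemmas \ref{lem:approx} and \ref{lem:start}.

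Sections \ref{sec:model} and \ref{sec:main} contain the model and the theorem. Section \ref{sec:path} reduces the theorem to a sample path LDP. The upper bound is proved in Section \ref{sec:upper}, the lower bound in Sections \ref{sec:prep} and \ref{sec:lower}, and the compactness of level sets in Section \ref{sec:level}. Section \ref{sec:ex} gives examples.

\subsection{Notation}
We write $\clp(\mathbb X)$ for the probability measures on a space $\mathbb X$, and view $\clp(S)$ as a simplex with the $\ell^1$ distance. Its elements with all entries positive form $\clp_+(S)$, and $\bar\gamma$ is the uniform distribution. Let $A\doteq\{(x,y)\in S\times S:x\ne y\}$. A vector $\eta\in\R_+^A$ is \emph{balanced} if $\sum_{y\ne x}\eta_{xy}=\sum_{y\ne x}\eta_{yx}$ for every $x\in S$. The function $\Phi$ in \eqref{eq:DV} is extended to $\R_+^2$ by $\Phi(0,b)=b$, and $\Phi(a,0)=\infty$ for $a>0$. Then
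\begin{equation}\label{eq:legendre}
\Phi(a,b)=\sup_{g\in\R}\,[ag-b(e^g-1)],
\end{equation}
so $\Phi$ is nonnegative, lower semicontinuous and jointly convex. With $\ell(r)\doteq\Phi(r,1)$ we have $\Phi(a,b)=b\,\ell(a/b)$ for $b>0$.

\section{Model and Preliminaries}\label{sec:model}

Fix $d\ge2$, a state $x_0\in S$, and a continuous map $Q$ from $\clp(S)$ to the rate matrices on $S$. Let $c\in(0,\infty)$ be an upper bound for $Q_{xy}(\gamma)$ over $(x,y)\in A$ and $\gamma\in\clp(S)$. The process starts from $X_0=x_0$, with $L_0=\delta_{x_0}$, and is built one jump at a time. If it enters $x$ at time $\tau$, then until its next jump $L_t$ follows the known curve $t^{-1}(\tau L_\tau+(t-\tau)\delta_x)$. The time and target of that jump are given by the first point after $\tau$ of independent Poisson processes, one for each $y\ne x$, whose intensities are the values of $Q_{xy}$ along this curve. This is the process constructed in \cite[Section 2]{BC}. Its law is denoted by $\PP$, and
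\[
R_t^{xy}\doteq\frac1t\,\#\{s\in(0,t]:X_{s-}=x,\ X_s=y\},\qquad (x,y)\in A.
\]
We use two standard facts.

\smallskip\noindent\emph{Path densities.}
A path on $[0,T]$ from $x_0$ is described by its number of jumps $k$, its jump times $t_1<\cdots<t_k$, and the states $x_1,\ldots,x_k$ that it enters. Let $\mm_T$ be Lebesgue measure in the times and counting measure in the other variables. Suppose a process is built as above from bounded rates $q_{xy}(t)$ that are Borel functions of $(t,L_t)$. Multiplying the conditional densities of the successive jumps, and the probability of no further jump, shows that its law on $[0,T]$ has the $\mm_T$-density
\begin{equation}\label{eq:density}
\prod_{i=1}^kq_{x_{i-1}x_i}(t_i)\,\exp\Big(-\int_0^T\sum_{y\ne X_t}q_{X_ty}(t)\,dt\Big);
\end{equation}
see \cite[Section 7.3]{DVJ}. We write $p_T$ for this density when $q_{xy}(t)=Q_{xy}(L_t)$.

\smallskip\noindent\emph{The ergodic theorem.}
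For a Markov chain on $S$ with irreducible rate matrix $H$, invariant law $\pi$ and any initial state,
\begin{equation}\label{eq:ergodic}
L_t\to\pi\ \text{ a.s.},\qquad R_t^{xy}\to\pi_xH_{xy}\ \text{ in probability},\qquad\text{as }t\to\infty.
\end{equation}
The first statement is \cite[Theorem 3.8.1]{No}. The second follows from it, since $tR_t^{xy}-tL_t(x)H_{xy}$ is a centered martingale with variance at most $tH_{xy}$.

\section{Main Result}\label{sec:main}

For $(\gamma,\flu)\in\clp(S)\times\R_+^A$, let $\cls_{\gamma,\flu}$ be the set of Borel maps $(\rho,\eta):\R_+\to\clp(S)\times\R_+^A$ with the following property.

\begin{property}\label{prop:adm}
The vector $\eta(s)$ is balanced for a.e.\ $s$, and $\int_0^\infty e^{-s}(\rho(s),\eta(s))\,ds=(\gamma,\flu)$.
\end{property}

With $M(t)\doteq e^t\int_t^\infty e^{-s}\rho(s)\,ds$, the rate function is
\begin{equation}\label{eq:I}
I(\gamma,\flu)\doteq\inf_{(\rho,\eta)\in\cls_{\gamma,\flu}}\int_0^\infty e^{-s}\sum_{(x,y)\in A}\Phi\big(\eta_{xy}(s),\rho_x(s)Q_{xy}(M(s))\big)\,ds.
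\end{equation}
This is the formula given in the introduction of \cite{BC}. The theorem there is stated in terms of relaxed controls, and we check in Section \ref{sec:alt} that the two definitions agree. The following conditions are used only for the lower bound.

\begin{assumption}\label{assu}\leavevmode
\begin{enumerate}
\item[(a)] There are $k_Q>0$ and $A_0\subset A$, with the directed graph $(S,A_0)$ strongly connected, such that $Q_{xy}\equiv0$ for $(x,y)\in A\setminus A_0$, and $Q_{xy}(\gamma)\ge k_Q\min_i\gamma_i$ for $(x,y)\in A_0$ and $\gamma\in\clp(S)$.
\item[(b)] There is $K\in[1,\infty)$ such that $Q_{xy}(\gamma)\le KQ_{xy}((1-\al)\gamma+\al\bar\gamma)$ for all $(x,y)\in A_0$, $\gamma\in\clp(S)$ and $\al\in(0,1/2]$.
\item[(c)] There is $t_0>0$ such that $\PP(L_{t_0}\in\clp_+(S))>0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:assu}
The lower bound in \cite{BC} is proved under four conditions \cite[Assumption 3.2]{BC}: (i) $\pi^*Q(\pi^*)=0$ for some $\pi^*\in\clp_+(S)$; (ii) $Q$ is affine; (iii) part (a) above; (iv) for every $x$, almost surely $L_t(x)>0$ for some $t>0$. These imply Assumption \ref{assu}. Indeed, (ii) gives $Q_{xy}((1-\al)\gamma+\al\bar\gamma)\ge(1-\al)Q_{xy}(\gamma)$, which yields (b) with $K=2$. Since $tL_t(x)$ is nondecreasing in $t$, (iv) says that the events $\{L_n\in\clp_+(S)\}$, $n\in\N$, increase to an event of probability one, which yields (c). Condition (i) plays no role.

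Given (a), part (b) holds whenever the $Q_{xy}$ are Lipschitz, say with constant $C$. For $\gamma'=(1-\al)\gamma+\al\bar\gamma$ and $(x,y)\in A_0$ we have $Q_{xy}(\gamma')\ge k_Q\al/d$, and so
$Q_{xy}(\gamma)\le Q_{xy}(\gamma')+2C\al\le(1+2Cd/k_Q)\,Q_{xy}(\gamma')$.
\end{remark}

\begin{theorem}\label{thm:main}
The sublevel sets of $I$ are compact, and for every closed $F\subset\clp(S)\times\R_+^A$,
\[
\limsup_{t\to\infty}\frac1t\log\PP\big((L_t,R_t)\in F\big)\le-\inf_FI.
\]
If Assumption \ref{assu} holds, then also, for every open $G\subset\clp(S)\times\R_+^A$,
\[
\liminf_{t\to\infty}\frac1t\log\PP\big((L_t,R_t)\in G\big)\ge-\inf_GI.
\]
\end{theorem}

The theorem is deduced in Section \ref{sec:path} from its sample path version, Theorem \ref{thm:path}. By Remark \ref{rem:assu} and Lemma \ref{lem:alt} below, it contains \cite[Theorem 3.4]{BC}.

\subsection{The relaxed form of the rate function}\label{sec:alt}
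This subsection serves only to match our statement with that of \cite{BC}. Let $s\mapsto\theta_s\in\clp(S\times\R_+^A\times[0,c])$ be a Borel map on $\R_+$, and denote the middle coordinate by $r$. Let $\rho(s)$ be the first marginal of $\theta_s$, define $M$ from $\rho$ as above, and put
\begin{gather*}
B_{xy}(s)\doteq\{x\}\times\R_+^A\times[0,Q_{xy}(M(s))],\qquad
\eta_{xy}(s)\doteq c\int_{B_{xy}(s)}r_{xy}\,d\theta_s,\\
J(\theta)\doteq\int_0^\infty e^{-s}\sum_{(x,y)\in A}c\int_{B_{xy}(s)}\ell(r_{xy})\,d\theta_s\,ds.
\end{gather*}
In this notation, the constraints of \cite[Property 3.1]{BC} are that $\eta$ is a.e.\ finite, that $(\rho,\eta)$ has Property \ref{prop:adm}, and that for a.e.\ $s$ the third coordinate is, under $\theta_s$, uniform on $[0,c]$ and independent of the first. The rate function of \cite{BC} is the infimum of $J(\theta)$ under these constraints.

\begin{lemma}\label{lem:alt}
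This infimum equals $I(\gamma,\flu)$.
\end{lemma}

\begin{proof}
The last constraint gives $c\,\theta_s(B_{xy}(s))=\rho_x(s)Q_{xy}(M(s))$. Jensen's inequality then shows that $c\int_{B_{xy}(s)}\ell(r_{xy})\,d\theta_s\ge\Phi(\eta_{xy}(s),\rho_x(s)Q_{xy}(M(s)))$, whence $J(\theta)\ge I(\gamma,\flu)$. Conversely, let $(\rho,\eta)\in\cls_{\gamma,\flu}$ have finite cost in \eqref{eq:I}. Put $r_{xy}(s)=\eta_{xy}(s)/(\rho_x(s)Q_{xy}(M(s)))$. Where the denominator vanishes, so does the numerator a.e., and we put $r_{xy}(s)=1$. Then $\theta_s=\rho(s)\otimes\delta_{r(s)}\otimes\mathrm{Unif}[0,c]$ gives back $(\rho,\eta)$ a.e., satisfies the constraints, and has the same cost.
\end{proof}

\section{Rescaling and Sample Path Formulation}\label{sec:path}

Let $\clz$ be the set of families $z=(\mu,\nu)=((\mu_x)_{x\in S},(\nu_{xy})_{(x,y)\in A})$ of finite Borel measures on $[0,1]$ such that $\sum_x\mu_x$ is Lebesgue measure. With weak convergence in each coordinate, $\clz$ is separable and metrizable. If $|\nu|$ denotes the sum of the total masses of the $\nu_{xy}$, then $\{z:|\nu|\le\kappa\}$ is compact for every $\kappa<\infty$. From now on, integrals without a domain are over $[0,1]$.

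For each $z\in\clz$ we have $\mu=\rho\,du$ for a Borel map $\rho:[0,1]\to\clp(S)$. Define the running average
\[
L^z(u)\doteq\frac1u\,\mu([0,u])\in\clp(S),\quad 0<u\le1,\qquad L^z(0)\doteq\delta_{x_0}.
\]
If $\nu=\eta\,du$ with $\eta(u)$ balanced for a.e.\ $u$, let
\begin{equation}\label{eq:J}
\clj(z)\doteq\int\sum_{(x,y)\in A}\Phi\big(\eta_{xy}(u),\rho_x(u)Q_{xy}(L^z(u))\big)\,du.
\end{equation}
For all other $z$ let $\clj(z)\doteq\infty$. The path of $X$ on $[0,T]$, with jump times $t_i$, is recorded by the element $Z^T=(\mu^T,\nu^T)$ of $\clz$ given by
\[
\mu^T_x(du)\doteq1_{\{X_{Tu}=x\}}\,du,\qquad
\nu^T_{xy}\doteq\frac1T\sum_i1_{\{X_{t_i-}=x,\,X_{t_i}=y\}}\,\delta_{t_i/T}.
\]
The point of this scaling is the exact identity $L^{Z^T}(u)=L_{Tu}$.

\begin{theorem}\label{thm:path}
The sublevel sets of $\clj$ are compact, and for every closed $C\subset\clz$,
\begin{equation}\label{eq:upper}
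\limsup_{T\to\infty}\frac1T\log\PP(Z^T\in C)\le-\inf_C\clj.
\end{equation}
If Assumption \ref{assu} holds, then also, for every open $U\subset\clz$,
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\frac1T\log\PP(Z^T\in U)\ge-\inf_U\clj.
\end{equation}
\end{theorem}

This is proved in Sections \ref{sec:upper}--\ref{sec:level}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Pi(z)\doteq(\mu([0,1]),\nu([0,1]))$ is continuous, and $\Pi(Z^T)=(L_T,R_T)$. The substitution $u=e^{-s}$ turns $e^{-s}ds$ into $du$, $M(s)$ into $L^z(u)$, and the integral in \eqref{eq:I} into \eqref{eq:J}. Hence $I(\gamma,\flu)=\inf\{\clj(z):\Pi(z)=(\gamma,\flu)\}$. The two bounds are \eqref{eq:upper} and \eqref{eq:lower} with $C=\Pi^{-1}(F)$ and $U=\Pi^{-1}(G)$. Since $\clj$ has compact sublevel sets, the last infimum is attained when finite, so $\{I\le\kappa\}=\Pi(\{\clj\le\kappa\})$ is compact.
\end{proof}

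The next lemma supplies all the continuity that we need.

\begin{lemma}\label{lem:cont}
Let $z^n\to z$ in $\clz$. Then $L^{z^n}\to L^z$ uniformly on $[\eps,1]$ for every $\eps\in(0,1]$. Suppose further that $\lambda$ is a coordinate of $z$ without atoms, and that $\lambda^n$ is the same coordinate of $z^n$. Then
\[
\int g(u)\,h(L^{z^n}(u))\,\lambda^n(du)\to\int g(u)\,h(L^z(u))\,\lambda(du)
\]
for every continuous $h:\clp(S)\to\R$ and every bounded $g:[0,1]\to\R$ with finitely many discontinuities.
\end{lemma}

\begin{proof}
The functions $u\mapsto\mu^n_x([0,u])$ converge pointwise to $u\mapsto\mu_x([0,u])$, because $\mu_x$ has no atoms. They are $1$-Lipschitz, so the convergence is uniform. This gives the first claim. As the masses of the $\lambda^n$ are bounded, it follows that
\[
\limsup_{n\to\infty}\int|h(L^{z^n})-h(L^z)|\,d\lambda^n\le2\|h\|_\infty\limsup_{n\to\infty}\lambda^n([0,\eps])\le2\|h\|_\infty\lambda([0,\eps]),
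\]
and the right side tends to $0$ with $\eps$. Finally, $\int g\,h(L^z)\,d\lambda^n\to\int g\,h(L^z)\,d\lambda$, since the integrand is bounded and $\lambda$-a.e.\ continuous.
\end{proof}

\section{Large Deviation Upper Bound}\label{sec:upper}

For continuous $g:[0,1]\to\R^A$ and continuously differentiable $f:[0,1]\to\R^S$, define
\[
F_{g,f}(z)\doteq\sum_{(x,y)\in A}\Big[\int(g_{xy}+f_y-f_x)\,d\nu_{xy}-\int(e^{g_{xy}}-1)\,Q_{xy}(L^z)\,d\mu_x\Big].
\]
By Lemma \ref{lem:cont}, each $F_{g,f}$ is continuous on $\clz$. For $g\equiv1$ and $f\equiv0$ we have $F_{1,0}(z)\ge|\nu|-(e-1)cd$, and therefore
\begin{equation}\label{eq:coercive}
\{F_{1,0}\le\kappa\}\ \text{ is compact for every }\kappa\in\R.
\end{equation}

\begin{lemma}\label{lem:moment}
For each $g$ and $f$, $\ \sup_{T>0}\E\exp(TF_{g,f}(Z^T))<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:density}, $p_T\exp(TF_{g,0}(Z^T))$ is the path density for the rates $e^{g_{xy}(t/T)}Q_{xy}(L_t)$. Hence $\E\exp(TF_{g,0}(Z^T))=1$. The difference $TF_{g,f}(Z^T)-TF_{g,0}(Z^T)$ is the sum of the jumps of $u\mapsto f_{X_{Tu}}(u)$, and so equals
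\[
f_{X_T}(1)-f_{x_0}(0)-\int f'_{X_{Tu}}(u)\,du.
\]
This is bounded by a constant that depends only on $f$.
\end{proof}

\begin{lemma}\label{lem:dual}
For every $z\in\clz$, $\ \clj(z)=\sup_{g,f}F_{g,f}(z)$.
\end{lemma}

\begin{proof}
We may maximize separately over $f$ and over each $g_{xy}$, and each of these suprema is nonnegative. The terms containing $f$ add up to $\sum_x\int f_x\,d\sigma_x$, where $\sigma_x=\sum_{y\ne x}(\nu_{yx}-\nu_{xy})$. Their supremum is $0$ if all $\sigma_x$ vanish, and $\infty$ otherwise. When $\nu=\eta\,du$, all $\sigma_x$ vanish if and only if $\eta$ is balanced a.e.

Now fix $(x,y)\in A$, put $w=\rho_xQ_{xy}(L^z)$, and consider, for scalar $g$,
\[
\Lambda(g)\doteq\int g\,d\nu_{xy}-\int(e^g-1)\,w\,du.
\]
Every bounded Borel function is the $(\nu_{xy}+du)$-a.e.\ limit of a uniformly bounded sequence of continuous functions. So the supremum of $\Lambda$ does not change if we allow all bounded Borel $g$. If $\nu_{xy}$ charges a Lebesgue null set $B$, then $\Lambda(n1_B)\to\infty$. Otherwise $\nu_{xy}=\eta_{xy}\,du$, and by \eqref{eq:legendre},
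\[
\Lambda(g)=\int[\eta_{xy}\,g-w(e^g-1)]\,du\le\int\Phi(\eta_{xy},w)\,du.
\]
Let $g_n$ be $\log(\eta_{xy}/w)\in[-\infty,\infty]$ truncated to $[-n,n]$, with $g_n=0$ where $\eta_{xy}=w=0$. At each point $g_n$ maximizes the bracket over $[-n,n]$. The bracket at $g_n$ is thus nonnegative and increases to $\Phi(\eta_{xy},w)$, so $\Lambda(g_n)\to\int\Phi(\eta_{xy},w)\,du$ by monotone convergence. Adding the suprema gives $\clj(z)$.
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
Take a real number $\kappa<\inf_C\clj$. By Lemma \ref{lem:dual}, the open sets $\{F_{g,f}>\kappa\}$ cover $C$. By \eqref{eq:coercive}, one of them has compact complement. Since $C$ is closed, finitely many of them therefore cover $C$, say $\{F_j>\kappa\}$, $1\le j\le m$. By Markov's inequality,
\[
\PP(Z^T\in C)\le e^{-\kappa T}\sum_{j=1}^m\E\exp(TF_j(Z^T)),
\]
and the sum is bounded in $T$ by Lemma \ref{lem:moment}. Let $T\to\infty$ and then $\kappa\uparrow\inf_C\clj$.
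\end{proof}

\section{Preparation for the Lower Bound}\label{sec:prep}

Assumption \ref{assu} is in force in this section and the next. For $n\in\N$, we call the intervals $((j-1)/n,j/n]$, $1\le j\le n$, \emph{blocks}. We say that $z=(\rho\,du,\eta\,du)\in\clz$ is \emph{simple} if, for some $n$, the pair $(\rho,\eta)$ takes a constant value $(\rho^j,\eta^j)$ on the $j$-th block, where $\rho^j\in\clp_+(S)$ and $\eta^j$ is balanced, positive on $A_0$ and zero off $A_0$. We will reduce the lower bound to simple elements.

We first split $\clj$ into a convex part and a continuous part. For $a,b\ge0$ and $q,q'>0$,
\begin{equation}\label{eq:shift}
\Phi(a,bq')=\Phi(a,bq)+a\log(q/q')+b(q'-q).
\end{equation}
For $\delta>0$ and $z\in\clz$, define the truncated log-likelihood
\[
G_\delta(z)\doteq\sum_{(x,y)\in A_0}\Big[\int\log\big(Q_{xy}(L^z)\vee\delta\big)\,d\nu_{xy}-\int Q_{xy}(L^z)\,d\mu_x\Big].
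\]
By Lemma \ref{lem:cont}, $G_\delta$ is continuous at every $z$ for which $\nu$ has a density. Suppose that this density $\eta$ is balanced and zero off $A_0$, and that $k_Q\rho_x(u)\ge\delta$ for all $x$ and $u$. Then $Q_{xy}(L^z)\ge\delta$ on $(0,1]$ for $(x,y)\in A_0$, by Assumption \ref{assu}(a). So \eqref{eq:shift} with $q=1$ gives
\begin{equation}\label{eq:split}
\clj(z)=\cle(z)-G_\delta(z),\qquad\text{where}\quad\cle(z)\doteq\int\sum_{(x,y)\in A_0}\big[\Phi(\eta_{xy},\rho_x)-\rho_x\big]\,du.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $U\subset\clz$ be open, and let $z\in U$ satisfy $\clj(z)<\kappa<\infty$. Then $U$ contains a simple element $z'$ with $\clj(z')<\kappa$.
\end{lemma}

\begin{proof}
Since $\clj(z)<\infty$, we can choose the densities $(\rho,\eta)$ of $z$ so that $\eta$ is balanced everywhere and $\eta_{xy}=0$ wherever $\rho_xQ_{xy}(L^z)=0$. In particular $\eta$ is zero off $A_0$.

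\smallskip\noindent\emph{Step 1: Moving away from the boundary.}
Let $\pi$ be the invariant law of the chain that jumps along each edge of $A_0$ at rate one, and put $\bar\eta_{xy}=\pi_x1_{A_0}(x,y)$. This vector is balanced, and positive on $A_0$. For $\al\in(0,1/2]$, let $z^\al$ have the densities
\[
(\rho^\al,\eta^\al)\doteq(1-\al)(\rho,\eta)+\al(\bar\gamma,\bar\eta).
\]
Then $L^{z^\al}=(1-\al)L^z+\al\bar\gamma$ on $(0,1]$, and $z^\al\to z$ as $\al\to0$. Fix $(x,y)\in A_0$, and for $u\in(0,1]$ write $q=Q_{xy}(L^z(u))$ and $q_\al=Q_{xy}(L^{z^\al}(u))$. By continuity of $Q$ and Assumption \ref{assu}(a),(b),
\[
q_\al\to q\ \text{ as }\al\to0,\qquad k_Q\al/d\le q_\al\le c,\qquad q\le Kq_\al.
\]
As $\Phi$ is convex and nonnegative,
\[
\Phi(\eta^\al_{xy},\rho^\al_xq_\al)\le\Phi(\eta_{xy},\rho_xq_\al)+\al\,\Phi(\bar\eta_{xy},q_\al/d).
\]
The last term is $O(\al\log(1/\al))$, uniformly in $u$. Consider the first term on the right. Where $\eta_{xy}=0$ it equals $\rho_xq_\al$. Elsewhere $q>0$, and \eqref{eq:shift} applies with $q'=q_\al$. In both cases it converges to $\Phi(\eta_{xy},\rho_xq)$ and is bounded by the integrable function
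\[
\Phi(\eta_{xy},\rho_xq)+\eta_{xy}\log K+c.
\]
Dominated convergence gives $\limsup_{\al\to0}\clj(z^\al)\le\clj(z)$. Fix $\al$ such that $z^\al\in U$ and $\clj(z^\al)<\kappa$.

\smallskip\noindent\emph{Step 2: Averaging over blocks.}
Define $z^{\al,n}$ by replacing $(\rho^\al,\eta^\al)$ on each of the $n$ blocks by its average there. This element is simple. It gives each block the same masses as $z^\al$, so $z^{\al,n}\to z^\al$ as $n\to\infty$. The identity \eqref{eq:split} holds for $z^\al$ and for every $z^{\al,n}$, with $\delta=k_Q\al/d$. By Jensen's inequality $\cle(z^{\al,n})\le\cle(z^\al)$, and by continuity $G_\delta(z^{\al,n})\to G_\delta(z^\al)$. Hence $z'=z^{\al,n}$ has the required properties for large $n$.
\end{proof}

\section{Lower Bound Proof}\label{sec:lower}

Fix a simple element $z$, with $n$ blocks and values $(\rho^j,\eta^j)$. The rates
\[
H^j_{xy}\doteq\eta^j_{xy}/\rho^j_x,\qquad(x,y)\in A,
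\]
are positive exactly on $A_0$, so they define an irreducible chain. Its invariant law is $\rho^j$, because $\eta^j$ is balanced. Let $H(u)=H^j$ on the $j$-th block, and $H(0)=H^1$. Denote by $\tilde\PP_T$ the law on $[0,T]$ of the Markov chain that starts from $x_0$ and has rates $H(t/T)$, and by $\tilde p_T$ its density. We regard $L_t$ and $Z^T$ as functions of the path, so that they are also defined under $\tilde\PP_T$.

\subsection{Key Estimates}

\begin{lemma}\label{lem:lln}
For every open neighborhood $V$ of $z$, $\ \tilde\PP_T(Z^T\in V)\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $u$ lie in the $j$-th block, and put $u_0=(j-1)/n$. On $[Tu_0,Tu]$ the process is a homogeneous chain with rates $H^j$, started from one of finitely many states. By \eqref{eq:ergodic},
\[
Z^T((u_0,u])\to(u-u_0)(\rho^j,\eta^j)=z((u_0,u])\quad\text{in probability}.
\]
Summing over blocks, $Z^T([0,u])\to z([0,u])$ in probability for each $u$. By uniform approximation with step functions, the integral of any continuous function against any coordinate of $Z^T$ then converges in probability to the corresponding integral for $z$. These integrals generate the topology of $\clz$.
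\end{proof}

Lemma \ref{lem:lln} says nothing about $L_t$ for $t=o(T)$. At such times the chain may make jumps whose rates under $\PP$ are very small or zero. To deal with this, define for any path and $t\in(0,\infty]$
\[
\xi_t\doteq\inf\{Q_{X_{s-}X_s}(L_s):s\le t\text{ is a jump time}\},\qquad\inf\emptyset=\infty.
\]

\begin{lemma}\label{lem:start}
There is $\delta>0$ such that $\inf_{T>0}\tilde\PP_T(\xi_{T/n}\ge\delta)>0$.
\end{lemma}

\begin{proof}
Let $\PP^*$ be the law on $[0,\infty)$ of the chain that starts from $x_0$ and has the constant rates $H^1$. It agrees with $\tilde\PP_T$ on $[0,T/n]$, so $\tilde\PP_T(\xi_{T/n}\ge\delta)\ge\PP^*(\xi_\infty\ge\delta)$. It is therefore enough to show that $\PP^*(\xi_\infty>0)>0$.

Take $t_0$ from Assumption \ref{assu}(c), and let $B\doteq\{L_{t_0}\in\clp_+(S),\ \xi_{t_0}>0\}$. The density $p_{t_0}$ vanishes where $\xi_{t_0}=0$. Thus $\PP(B)=\PP(L_{t_0}\in\clp_+(S))>0$, and so $\mm_{t_0}(B)>0$. Up to time $t_0$, paths in $B$ jump only along $A_0$, so their density \eqref{eq:density} for the rates $H^1$ is positive. Hence $\PP^*(B)>0$.

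On $B$, the function $t\mapsto\min_xL_t(x)$ is continuous and positive on $[t_0,\infty)$. By \eqref{eq:ergodic} it converges $\PP^*$-a.s.\ to $\min_x\rho^1_x>0$, in which case its infimum over $[t_0,\infty)$ is positive. Also, $\PP^*$-a.s.\ all jumps are along $A_0$. By Assumption \ref{assu}(a), we conclude that $\PP^*$-a.s.\ on $B$,
\[
\xi_\infty\ge\min\Big\{\xi_{t_0},\ k_Q\inf_{t\ge t_0}\min_xL_t(x)\Big\}>0.\qedhere
\]
\end{proof}

\subsection{Completing the proof of the lower bound}
Let $U$ be an open set containing the simple element $z$, and let $\eps>0$. Take $\delta$ from Lemma \ref{lem:start}, and decrease it if necessary so that $\delta<k_Q\min_{j,x}\rho^j_x$. For $z'=(\mu',\nu')\in\clz$, put
\[
\tilde G(z')\doteq\sum_{(x,y)\in A_0}\Big[\int\log H_{xy}\,d\nu'_{xy}-\int H_{xy}\,d\mu'_x\Big].
\]
Since $H_{xy}=\eta_{xy}/\rho_x$, we have $\tilde G(z)=\cle(z)$, and \eqref{eq:split} becomes $\tilde G(z)-G_\delta(z)=\clj(z)$. By Lemma \ref{lem:cont}, $z$ has an open neighborhood $V\subset U$ such that every $z'\in V$ satisfies
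\begin{gather}
\tilde G(z')-G_\delta(z')\le\clj(z)+\eps,\label{eq:V1}\\
Q_{xy}(L^{z'}(u))\ge\delta\quad\text{for all }u\in[1/n,1]\text{ and }(x,y)\in A_0.\label{eq:V2}
\end{gather}
Let $E_T$ be the set of paths on $[0,T]$ that jump only along $A_0$ and satisfy $Z^T\in V$ and $\xi_{T/n}\ge\delta$. The first of these conditions holds $\tilde\PP_T$-a.s., so Lemmas \ref{lem:lln} and \ref{lem:start} give
\[
\liminf_{T\to\infty}\tilde\PP_T(E_T)>0.
\]
On $E_T$ we have $\xi_T\ge\delta$, because \eqref{eq:V2} covers the jumps after time $T/n$. The truncation in $G_\delta(Z^T)$ thus has no effect, and \eqref{eq:density} reads
\[
p_T=\exp(TG_\delta(Z^T)),\qquad\tilde p_T=\exp(T\tilde G(Z^T))\qquad\text{on }E_T.
\]
Using \eqref{eq:V1}, we obtain
\[
\PP(Z^T\in U)\ge\int_{E_T}p_T\,d\mm_T\ge e^{-T(\clj(z)+\eps)}\int_{E_T}\tilde p_T\,d\mm_T=e^{-T(\clj(z)+\eps)}\,\tilde\PP_T(E_T).
\]
As $\eps$ was arbitrary, $\liminf_{T\to\infty}T^{-1}\log\PP(Z^T\in U)\ge-\clj(z)$ for every simple $z\in U$. By Lemma \ref{lem:approx}, the infimum of $\clj$ over these $z$ equals $\inf_U\clj$. This proves \eqref{eq:lower}.\qed

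\section{Compactness of Level Sets}\label{sec:level}

The remaining assertion of Theorem \ref{thm:path} uses only the continuity of $Q$.

\begin{proposition}
For every $\kappa<\infty$, the set $\{\clj\le\kappa\}$ is compact.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dual}, it is the intersection of the closed sets $\{F_{g,f}\le\kappa\}$. One of these is compact by \eqref{eq:coercive}.
\end{proof}

\section{Illustrative Examples}\label{sec:ex}

By Remark \ref{rem:assu}, Theorem \ref{thm:main} applies to every model that meets the conditions of \cite{BC}. The following models lie outside those conditions.

\begin{description}
\item[Nonlinear attraction or repulsion]
Let $Q^0$ be an irreducible rate matrix, and let $Q_{xy}(\gamma)=Q^0_{xy}\,w_{xy}(\gamma)$ for $(x,y)\in A$, where the $w_{xy}$ are continuous and strictly positive. An example is $w_{xy}(\gamma)=e^{\beta\gamma_y}$ with $\beta\ne0$. Take $A_0=\{(x,y)\in A:Q^0_{xy}>0\}$. The rates on $A_0$ are bounded above and away from zero, which gives parts (a) and (b) of Assumption \ref{assu}. Every path along $A_0$ has positive density, which gives (c). So the full LDP holds, with no regularity beyond continuity.

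\item[A model without a positive fixed point]
Let $d=2$, $Q_{12}(\gamma)=\gamma_2$ and $Q_{21}(\gamma)=1$. The equation $\pi Q(\pi)=0$ reads $\pi_1\pi_2=\pi_2$ and has no solution in $\clp_+(S)$. Parts (a) and (b) of Assumption \ref{assu} hold with $k_Q=1$ and $K=2$. If $x_0=2$, then (c) holds too, and the full LDP follows. If $x_0=1$, the process never moves, although $I$ is finite at $\Pi(z)$ for every simple $z$. The lower bound then fails for the open set $\clp_+(S)\times\R_+^A$, so (c) cannot be dropped.
\end{description}

\end{document}
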